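# Validity of the Extended Coupled Mode Equations and Shock Formation from Gap Solitons in the Nonlinear Periodic Maxwell Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study light in a one-dimensional, low-contrast grating with an instantaneous Kerr response. Simpson and Weinstein formally derived a nonlocal system for the forward and backward waves, the extended nonlinear coupled mode equations (xNLCME), and observed carrier shocks numerically. They left open the validity of xNLCME, and conjectured that gap soliton data become singular in finite time.

We prove that xNLCME is valid on every finite interval of slow time, before and after shocks form. For contrast $\epsilon$ and any $T_0$, Maxwell's equations have bounded entropy solutions up to time $T_0/\epsilon$, once $\epsilon$ is small. All such solutions are within $O(\epsilon^{1/2})$ of the entropy solution of xNLCME, in $L^1$ on each period of the medium. We also prove the conjecture for a class of gratings that includes the sinusoidal one. Every gap soliton, whatever its speed and detuning, generates shocks and loses a positive fraction of its energy, both in xNLCME and in Maxwell's equations.

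## 1. Overview

A grating reflects light near the Bragg wavelength and so makes it dispersive. A Kerr nonlinearity steepens the carrier wave. The two effects compete when the contrast is of order $\epsilon$ and the field is of order $\epsilon^{1/2}$. With the fields divided by $\epsilon^{1/2}$, Maxwell's equations are

$$\partial_tD=\partial_zB,\qquad \partial_tB=\partial_zE,\qquad D=n(z)^2E+\epsilon\chi E^3,\qquad n=1+\epsilon N(z). \tag{1.1}$$

Here $\chi>0$, and $N=\sum N_pe^{ipz}$ is real, $C^2$ and of mean zero. We take wave-packet data

$$E(z,0)=(u_0+v_0)(z,\epsilon z),\qquad B(z,0)=(v_0-u_0)(z,\epsilon z). \tag{1.2}$$

Throughout, $u_0(\phi,Z)$ and $v_0(\phi,Z)$ are bounded and Lipschitz on $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and have mean zero in $\phi$. They need not be small.

Simpson and Weinstein [21] proposed the approximation $E\approx u(z-t,\epsilon z,\epsilon t)+v(z+t,\epsilon z,\epsilon t)$. The profiles $u,v$, their $E^\pm$, are functions of $(\phi,Z,T)$ and solve xNLCME:

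$$\begin{aligned}
(\partial_T+\partial_Z)u&=\Gamma\,\partial_\phi\big(\tfrac13u^3+\langle v^2\rangle u\big)+S_+[v], & S_+[v]&=\partial_\phi\langle N(\phi+s)v(\phi+2s)\rangle_s,\\
(\partial_T-\partial_Z)v&=-\Gamma\,\partial_\phi\big(\tfrac13v^3+\langle u^2\rangle v\big)+S_-[u], & S_-[u]&=-\partial_\phi\langle N(\phi-s)u(\phi-2s)\rangle_s.
\end{aligned}\tag{1.3}$$

Here $\Gamma=\frac32\chi$ and $\langle\cdot\rangle$ is the mean over $\mathbb T$. Keeping only first harmonics gives the classical coupled mode equations (NLCME), which have gap solitons. The derivation in [21] is formal and the evidence for shocks is numerical. We address two problems posed at the end of that paper.

**Question 1:** *For how long does xNLCME approximate Maxwell's equations? Does the approximation survive the carrier shocks?*

**Question 2:** *Do gap soliton data form shocks in spite of the coupling through the grating?*

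### 1.1. Summary of results

1. xNLCME has a unique global entropy solution (Proposition 2.1).

2. For every $T_0$ and small $\epsilon$, problem (1.1)–(1.2) has an entropy solution up to time $T_0/\epsilon$, bounded independently of $\epsilon$ (Theorem 3.1(a)).

3. Every such solution agrees with xNLCME to order $\epsilon^{1/2}$ on each period of the medium (Theorem 3.1(b)). No bound on its variation and no information about its shocks is assumed.

4. If $N$ is a trigonometric polynomial with $N_2>0$ and $N_{6j}=0$ for all $j$, every gap soliton generates shocks (Theorem 4.1). This includes the grating $N=\frac4\pi\cos2z$ simulated in [21].

**Relation to previous work:** NLCME was justified by Goodman, Weinstein and Holmes [11] for a medium whose chromatic dispersion takes the higher harmonics off resonance. Pelinovsky, Simpson and Weinstein [18] studied stationary states of xNLCME for an array of delta functions.

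The quadratic analogue of (1.3) is due to Majda and Rosales [15]. For that system, without an envelope variable, Qu and Xin [19] proved global well-posedness of entropy solutions and showed that classical solutions can blow up. Item 1 is of the same kind and is included as a tool. Pego's smooth waves [17] show that resonant coupling can also prevent shocks.

Resonant geometrical optics was justified for smooth solutions by Joly, Métivier and Rauch [12]. For weak solutions, the closest results are those of DiPerna and Majda [8], Schochet [20], Cheverry [4], and Chen, Xiang and Zhang [3]. They treat data of small variation, or wave trains of amplitude $a$ followed for $O(1/a)$ periods, and their profile equations are quadratic. Here $a=\epsilon^{1/2}$ and the waves must be followed for $1/a^2$ periods. The physical field has variation of order $1/a$, and genuine nonlinearity fails at the background state.

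Our error estimate uses the comparison method of Kruzhkov [13] and Kuznetsov [14], a perturbed test function in the sense of Evans [9], and the classical construction of entropies by a Goursat problem (see [6]). The existence proof uses Glimm's scheme [10] with the splitting of Dafermos and Hsiao [7]. Item 4 was suggested by the third harmonic pulses seen in the simulations of [21].

Section 2 defines the solutions. Section 3 proves the error estimate, and Section 4 proves shock formation. Section 5 lists what remains open. The Maxwell solutions are constructed in Appendix A.

## 2. Nonlinear Maxwell and xNLCME

We write $\|\cdot\|_1$ and $\mathrm{TV}$ for the $L^1$ norm and the total variation on $\mathbb T$. Constants $C$ never depend on $\epsilon$.

### 2.1. Entropy solutions of nonlinear Maxwell

Set $x=\int_0^zn=z+O(\epsilon)$ and $(E,B,D)=(n\tilde E,n^2\tilde B,n^3\tilde D)$. We omit the tildes whenever the fields are functions of $x$. Then (1.1) becomes exactly

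$$D_t-B_x=2gB,\qquad B_t-E_x=gE,\qquad D=E+\epsilon\chi E^3, \tag{2.1}$$

where $g=n_x/n=\epsilon N'(x)+O(\epsilon^2)$ and $|g'|\le C\epsilon$. The flux no longer depends on position.

An *entropy solution with bound $M$* is a weak solution, continuous in $t$ with values in $L^1_{loc}$, which takes values in $K_M=\{|E|,|B|\le M\}$ and satisfies

$$\eta_t+q_x\le g\,(2B\eta_D+E\eta_B) \tag{2.2}$$

for every $C^2$ entropy pair $(\eta,q)$ with $\eta$ convex in $(D,B)$ on $K_M$. The change of variables is linear in $(D,B)$, so this is the usual entropy condition for (1.1).

One convex entropy is the energy $\mathcal E=\frac12E^2+\frac34\epsilon\chi E^4+\frac12B^2$. Its dissipation is the nonnegative measure

$$\nu=3gEB-\mathcal E_t+(EB)_x. \tag{2.3}$$

Define

$$m=(1+3\epsilon\chi E^2)^{1/2},\qquad r=\int_0^Em\,dE,\qquad w=\tfrac12(r-B),\qquad y=\tfrac12(r+B).$$

The Riemann invariants $w$ and $y$ have speeds $1/m$ and $-1/m$, and

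$$1/m=1-\epsilon\Gamma(w+y)^2+O(\epsilon^2).$$

In the coordinates $(w,y)$, the source in (2.1) is

$$\tfrac12g\,(y-3w,\;3y-w)+O(\epsilon^2). \tag{2.4}$$

The reflection $(x,B)\mapsto(-x,-B)$ exchanges $w$ and $y$ and reflects the grating. So each estimate for $w$ has a mirror image for $y$.

### 2.2. Entropy solutions of xNLCME

Integration by parts gives

$$S_+[v]=\tfrac12\langle N'(\phi+s)v(\phi+2s)\rangle_s,\qquad S_-[u]=-\tfrac12\langle N'(\phi-s)u(\phi-2s)\rangle_s.$$

Shifting the variables of integration, we find

$$\|S_\pm[f]\|_{C^1}\le C\|f\|_1,\qquad \langle uS_+[v]\rangle+\langle vS_-[u]\rangle=0. \tag{2.5}$$

On a forward ray $Z-T=\text{const}$, the first equation of (1.3) is a scalar balance law in $(\phi,T)$ with coefficients $c=\langle v^2\rangle$ and $S=S_+[v]$. The second equation has the same form on backward rays.

An *entropy solution of xNLCME* is a pair $(u,v)$, bounded for bounded $T$ and continuous in $(Z,T)$ with values in $L^1(\mathbb T)$, which solves these scalar laws in Kruzhkov's sense on every ray.

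**Proposition 2.1.** *There is a unique global entropy solution of (1.3) with data $(u_0,v_0)$. It has mean zero in $\phi$. For $T\le T_0$, its variation in $\phi$ is uniformly bounded, and it is Lipschitz in $(Z,T)$ with values in $L^1(\mathbb T)$. In a wedge $Z\ge X_0+T$ it depends only on the data in $Z\ge X_0$.*

*Proof.* We use the standard scalar estimates [6, 13]. Along a ray, $\|u\|_\infty$ and $\mathrm{TV}u$ increase by at most $\int\|S\|_\infty dT$ and $\int\mathrm{TV}S\,dT$. Solutions $u,u'$ with coefficients $(c,S)$ and $(c',S')$ satisfy

$$\|u-u'\|_1(T)\le\|u-u'\|_1(0)+\int_0^T\big(\Gamma|c-c'|\,\mathrm{TV}u+\|S-S'\|_1\big)\,dT'. \tag{2.6}$$

Iterate, taking the coefficients from the previous iterate. By (2.5), all iterates have supremum and variation at most $Ce^{CT}$. The integrand in (2.6) is then at most $C\|v-v'\|_1$ for $T\le T_0$. Hence successive iterates differ by at most $C(CT)^j/j!$ in $\sup_Z\|\cdot\|_1$, and they converge to a solution.

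Gronwall's inequality in (2.6) gives uniqueness and the domain of dependence. Applied to translates, it gives the Lipschitz bound in $Z$. The equations give the Lipschitz bound along rays, and they conserve the means. ∎

Let $\mathcal P(T)=\int\langle u^2+v^2\rangle\,dZ$. The dissipation on a forward ray is

$$\mathcal D_+(T)=\langle u^2\rangle(0)-\langle u^2\rangle(T)+2\int_0^T\langle uS_+[v]\rangle\,dT'.$$

It is nondecreasing, by the entropy inequality. Define $\mathcal D_-$ similarly on backward rays. For square integrable data, integrating over the starting points of the rays and using (2.5) gives

$$\mathcal P(0)-\mathcal P(T)=\int\big(\mathcal D_+(T)+\mathcal D_-(T)\big)\,dZ. \tag{2.7}$$

## 3. Resonant nonlinear geometrical optics beyond shock formation

**Theorem 3.1.** *Given the data and $T_0>0$, there is $M_0$ with the following property. For each $M\ge M_0$ there are $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$:*

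*(a) Problem (1.1)–(1.2) has an entropy solution with bound $M$ on $0\le t\le T_0/\epsilon$, of locally bounded variation.*

*(b) Every entropy solution with bound $M$ satisfies, for all $z_0\in\mathbb R$ and $0\le t\le T_0/\epsilon$,*

$$\int_{z_0}^{z_0+2\pi}\Big(\Big|\frac{E-B}2-u(z-t,\epsilon z_0,\epsilon t)\Big|+\Big|\frac{E+B}2-v(z+t,\epsilon z_0,\epsilon t)\Big|\Big)dz\le C\epsilon^{1/2}. \tag{3.1}$$

Part (a) is proved in Appendix A. This section proves (b).

The forward wave sees the flux $-\frac{\epsilon\Gamma}3(w+y)^3$, whose convexity changes as the backward wave passes. A shock of $u$ therefore need not be admissible for Maxwell's equations at a given instant. For this reason we put the corrector into the entropy rather than into the solution.

Fix an interval $I=[-M_1,M_1]$ containing the values of $u$ and $v$ for $T\le T_0$, and the values of $w$ and $y$ on $K_M$. Write $|\cdot|_I$ for the supremum over $s\in I$.

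### 3.1. Entropies carried by one wave

**Lemma 3.2.** *For each $\Phi\in C^2(I)$ there is an entropy pair $(\eta,q)$, depending linearly on $\Phi$, such that*

$$|\eta-\Phi(w)|+|\eta_w-\Phi'(w)|+|\eta_y|\le C\epsilon|\Phi'|_I,$$

$$\Big|q-\eta+\epsilon\Gamma\int_0^w(s+y)^2\Phi'(s)\,ds\Big|\le C\epsilon^2|\Phi'|_I.$$

*If $\Phi$ is convex, so is $\eta+C\epsilon|\Phi'|_I\,\mathcal E$.*

*Proof.* Entropy pairs are defined by $q_w=\eta_w/m$ and $q_y=-\eta_y/m$. The compatibility condition is $\eta_{wy}=\kappa(\eta_w+\eta_y)$, where $\kappa=m_r/2m$ is $O(\epsilon)$ in $C^1$. On $I^2$, solve

$$a=\Phi'(w)+\int_0^y\kappa\,(a+b)\,dy',\qquad b=\int_0^w\kappa\,(a+b)\,dw'.$$

The integral operator has norm $O(\epsilon)$ on $C^0$ and on $C^1$. So there is a $C^1$ solution, and $|a-\Phi'|+|b|\le C\epsilon|\Phi'|_I$.

Since $a_y=b_w$, we may set $\eta_w=a$, $\eta_y=b$ and $\eta(0,0)=q(0,0)=\Phi(0)$. On $w=0$ we have $b=0$, hence $q=\eta$. Integrating $(q-\eta)_w=(1/m-1)a$ gives the second estimate.

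Every entropy satisfies

$$m^2\eta_{DD}=\eta_{BB},\qquad 2(\eta_{BB}-m\eta_{DB})=\eta_{ww}-\eta_{wy},\qquad 2(\eta_{BB}+m\eta_{DB})=\eta_{yy}-\eta_{wy}.$$

It is therefore convex exactly when the last two expressions are nonnegative. For $\mathcal E$ both equal 2.

For our entropy, put $\lambda=\epsilon|\Phi'|_I$. Then $\eta_{wy}=O(\lambda)$, and

$$\partial_ya_w=\kappa a_w+O(\lambda),\quad a_w|_{y=0}=\Phi''\ge0,\qquad \partial_wb_y=\kappa b_y+O(\lambda),\quad b_y|_{w=0}=0.$$

Hence $\eta_{ww},\eta_{yy}\ge-C\lambda$, with $C$ independent of $\Phi''$. ∎

We now use the coordinates $\phi=x-t$ and $t$. For a function $F(s,\phi,t)$, define

$$\mathcal L_yF=-\Gamma\int_0^s(\sigma+y)^2F_{s\phi}(\sigma,\phi,t)\,d\sigma+\tfrac12N'(\phi+t)(y-3s)F_s.$$

Integration by parts in $\sigma$ gives

$$|\mathcal L_yF|\le C\big(|F_\phi|_I+|F_s|_I\big),\qquad |\mathcal L_yF-\mathcal L_{y'}F|\le C|y-y'|\big(|F_\phi|_I+|F_s|_I\big). \tag{3.2}$$

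**Lemma 3.3.** *Let $F$ be $C^2$ and convex in $s$. Let $F$ and $F_s$ be Lipschitz, decaying exponentially in $\phi$ together with their first derivatives. Suppose $|F_s|\le\rho(\phi)$, where $\rho$ is continuous and decays exponentially. Then, with double integrals taken over $t_1\le t\le t_2$,*

$$\begin{aligned}
\Big[\int F(w,\phi,t)\,d\phi\Big]_{t_1}^{t_2}\le{}&\iint(F_t+\epsilon\mathcal L_yF)\big|_{s=w}\,d\phi\,dt\\
&+C\epsilon\Big\{\int\rho\,d\phi+\iint\big(|F_{st}|_I+\epsilon|F_{s\phi}|_I+\epsilon\rho\big)\,d\phi\,dt+\iint\rho\,d\nu\Big\}.
\end{aligned}$$

*Proof.* For convex $\Phi$, Lemma 3.2 and (2.2)–(2.3) give, in these coordinates,

$$\partial_t\eta+\partial_\phi(q-\eta)\le g(2B\eta_D+E\eta_B)+C\epsilon|\Phi'|_I\,\nu.$$

Take $\Phi=F(\cdot,\phi',t')$, test with a nonnegative mollifier $j(\phi-\phi',t-t')$, and integrate in $(\phi',t')$. By linearity, the resulting inequality involves the entropy pairs generated by $F*j$, $F_t*j$ and $F_\phi*j$. Expand these by Lemma 3.2, and expand the source by (2.4). This is the stated inequality for $F*j$, with $\rho$ mollified. Let $j$ tend to the Dirac mass. ∎

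### 3.2. Estimates on a unit box

Define the error

$$e(t)=\sup_{t'\le t}\,\sup_{x_0}\int_{x_0}^{x_0+2\pi}\big(|w(x,t')-u(x-t',\epsilon x_0,\epsilon t')|+|y(x,t')-v(x+t',\epsilon x_0,\epsilon t')|\big)dx.$$

It is bounded and nondecreasing, and $e(0)\le C\epsilon$. From now on, put

$$\delta=\epsilon^{1/2},\qquad \Phi(s)=(s^2+\delta^2)^{1/2},\qquad \omega(\phi)=\frac1{\pi\delta}\operatorname{sech}\frac\phi\delta.$$

These functions satisfy

$$|\Phi'|\le1,\quad 0<\Phi''\le\frac1\delta,\quad |\Phi'''|\le\frac{C\Phi''}\delta,\quad |\omega^{(j)}|\le\frac{C\omega}{\delta^{j}}\ \ (j\le3),\quad \int|s|\Phi''+\int|\phi|\,\omega\le C\delta. \tag{3.3}$$

**Lemma 3.4.** *Let $\mathcal B=\{\phi_1\le x-t\le\phi_1+1,\ t_1\le t\le t_2\}$ with $t_2-t_1\le1$. Let $\hat u,\hat v$ be the profiles at $Z=\epsilon(\phi_1+t_1)$, $T=\epsilon t_1$. Then*

$$\nu(\mathcal B)\le C(e(t_2)+\epsilon). \tag{3.4}$$

*If $p$ is supported in $[\phi_1,\phi_1+1]$, with $0\le p\le C/\delta$ and $\int p\le C$, then*

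$$\iint_{\mathcal B}p(x-t)\,|y-\hat v(x+t)|\,dx\,dt\le C(e(t_2)+\delta). \tag{3.5}$$

*Proof.* Test (2.3) on $[t_1,t_2]$ with a cutoff in $x$ that equals one on $\mathcal B$. Up to $O(\epsilon)$, the energy is $w^2+y^2$, its flux is $w^2-y^2$, and its source is zero. The resulting expression vanishes for the free waves $w=\hat u(x-t)$, $y=\hat v(x+t)$. Substituting them costs at most $C(e(t_2)+\epsilon)$, which proves (3.4).

For (3.5) we use that the backward wave crosses the weight transversally. Put $\xi=x+t$ and $\theta(\phi)=\int_{-\infty}^\phi p$. Let $\psi(\xi)\ge0$ be a cutoff equal to one on $\mathcal B$. Apply the mirror image of Lemma 3.3 to

$$F=\theta(\xi-2t)\,\psi(\xi)\,f^-(s,\xi),\qquad f^-=\int\Phi(s-\hat v(\xi'))\,\omega(\xi-\xi')\,d\xi'.$$

Here $F\ge0$, $F_t=-2p\psi f^-$ and $|F_s|\le C\psi$. The derivatives $F_\xi$, $F_{s\xi}$ and $F_{st}$ are $O(1/\delta)$. By (3.2) and (3.4),

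$$2\iint p\,\psi f^-(y,\xi)\,d\xi\,dt\le C\int\psi f^-(y,\xi)\big|_{t=t_1}d\xi+C\epsilon/\delta.$$

Now $f^-(y,\xi)$ differs from $|y-\hat v(\xi)|$ by at most

$$R(\xi)=\delta+\int|\hat v(\xi)-\hat v(\xi')|\,\omega(\xi-\xi')\,d\xi'.$$

Since $\hat v$ has bounded variation, $\|R\|_1\le C\delta$. Also $\iint_{\mathcal B}p(x-t)R(x+t)\le C\|R\|_1\int p$. This proves (3.5). ∎

### 3.3. Proof of Theorem 3.1(b)

Fix $\phi_0$ and put $\rho=\operatorname{sech}(\phi-\phi_0)$. Let $\bar u(\phi,T)$ and $\bar v(\phi,T)$ be the profiles on the ray $Z=\epsilon\phi_0+T$. Put $c=\langle\bar v^2\rangle$ and $S=S_+[\bar v]$. Define

$$f(s,\phi,T)=\int\Phi(s-\bar u(\phi',T))\,\omega(\phi-\phi')\,d\phi',\qquad F^0=\rho f,\qquad p=1+\omega*|\partial_\phi\bar u|.$$

By Proposition 2.1, $\|p\|_1\le C$ and $p\le C/\delta$. At $T=\epsilon t$ we also have

$$\int\rho\,\big|f(w,\phi,T)-|w-\bar u|\big|\,d\phi\le C\delta,\qquad \int\rho\,|w-\bar u|\,d\phi\le C(e(t)+\epsilon). \tag{3.6}$$

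The equation for $\bar u$ gives $|\partial_T\bar u|\le C(1+|\partial_\phi\bar u|)$ as measures. Let $\partial^k$ be any derivative in $(s,\phi,T)$ of order $1\le k\le3$ containing at most one $\partial_T$. Then (3.3) gives

$$|\partial^kf|\le C\delta^{1-k}p,\qquad |f_s|\le1,\qquad |f_{ss}|+|f_{s\phi}|\le\frac C\delta,\qquad |f_{sss}|+|f_{ss\phi}|\le\frac C\delta f_{ss}. \tag{3.7}$$

*Step 1: the averaged operator.* Set

$$\bar{\mathcal L}F=-\Gamma\int_0^s(\sigma^2+c)F_{s\phi}\,d\sigma+SF_s,\qquad H(s,k)=\Gamma\int_k^s(\sigma^2+c)\,\Phi'(\sigma-k)\,d\sigma.$$

Let $h=\omega*H(s,\bar u)$ and $\tilde h=\omega*H(\bar u,s)$. The entropy inequality for $\bar u$ gives

$$f_T\le\tilde h_\phi-\omega*\big(\Phi'(s-\bar u)S\big).$$

Since $h_s=\Gamma(s^2+c)f_s$,

$$\bar{\mathcal L}F^0=-(\rho h)_\phi+(\rho h)_\phi\big|_{s=0}+\rho Sf_s.$$

Moreover,

$$\big|\partial_k\big(H(k,s)-H(s,k)\big)\big|=\Gamma\Big|\int_k^s(\sigma^2-k^2)\,\Phi''(\sigma-k)\,d\sigma\Big|\le C\delta,$$

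so $|(\tilde h-h)_\phi|\le C\delta p$. We also have $|h|\le Cf$, and $S$ is Lipschitz in $\phi$. Therefore

$$F^0_T+\bar{\mathcal L}F^0\le C\rho\,(f+\delta p)+(\rho h)_\phi\big|_{s=0}.$$

The last term integrates to zero in $\phi$. By (3.6),

$$\int(F^0_T+\bar{\mathcal L}F^0)\big|_{s=w}\,d\phi\le C(e(t)+\delta). \tag{3.8}$$

*Step 2: a convex corrector.* Treat $t$ and $T$ as independent, and put $\tilde v=\bar v(\phi+2t,T)$. The four functions

$$\Gamma(\tilde v^2-c),\qquad 2\Gamma\tilde v,\qquad S-\tfrac12N'(\phi+t)\tilde v,\qquad \tfrac32N'(\phi+t)$$

are $2\pi$-periodic in $t$ with mean zero. Let $b_0,\dots,b_3$ be their primitives in $t$ that vanish at $t=0$. These are bounded. They are also Lipschitz in $(\phi,t,T)$, because $\bar v$ has bounded variation and is Lipschitz in $T$ with values in $L^1$. Define

$$F^1=\int_0^s(b_0+b_1\sigma)F^0_{s\phi}\,d\sigma+(b_2+b_3s)F^0_s,\qquad\text{so that}\qquad \partial_tF^1=\bar{\mathcal L}F^0-\mathcal L_{\tilde v}F^0.$$

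From (3.7) we obtain

$$|F^1|+|F^1_s|+|F^1_{st}|\le\frac{C\rho}\delta,\qquad |F^1_{ss}|\le\frac{C\rho}\delta(1+f_{ss}),$$

$$|F^1_\phi|+|F^1_T|\le\frac{C\rho p}\delta,\qquad |F^1_{s\phi}|+|F^1_{sT}|\le\frac{C\rho p}{\delta^2}.$$

For $F^1_\phi$ and $F^1_T$, first integrate by parts in $\sigma$. Now set $T=\epsilon t$ and

$$F=F^0+\epsilon F^1+K\delta\rho s^2.$$

Since $\epsilon/\delta=\delta$, we have $F_{ss}\ge\rho\big((1-C\delta)f_{ss}+(2K-C)\delta\big)$. So $F$ is convex in $s$ for a fixed large $K$ and small $\epsilon$. In addition,

$$|F-F^0|\le C\delta\rho,\qquad |F_s|\le C\rho,\qquad |F_{st}|+\epsilon|F_{s\phi}|\le C\delta\rho p.$$

By (3.2),

$$\epsilon^{-1}F_t+\mathcal L_yF=F^0_T+\bar{\mathcal L}F^0+(\mathcal L_y-\mathcal L_{\tilde v})F^0+O(\delta\rho p).$$

Put $P=1+|f_\phi|_I\le p$. Lemma 3.3, with (3.2), (3.6) and (3.8), gives for $t\le T_0/\epsilon$

$$\int\rho\,|w-\bar u|\,d\phi\le C\delta+C\epsilon\int_0^te\,dt'+C\epsilon\iint\rho P\,|y-\tilde v|\,d\phi\,dt'+C\epsilon\iint\rho\,d\nu. \tag{3.9}$$

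*Step 3: summing over boxes.* Cover the strip by boxes as in Lemma 3.4. For $|T-T'|\le\epsilon$,

$$|f_\phi(s,\phi,T)-f_\phi(s,\phi,T')|\le C\delta^{-2}\|\bar u(T)-\bar u(T')\|_1\le C.$$

So on each box $P(\phi,\epsilon t)\le CP(\phi,\epsilon t_1)$, and the right side is an admissible weight in (3.5). On the same box, $\|\bar v(\cdot,\epsilon t)-\hat v\|_1\le C\epsilon(1+|\phi_1-\phi_0|)$. Since $P\le C/\delta$, Lemma 3.4 yields

$$\iint_{\mathcal B}P\,|y-\tilde v|+\nu(\mathcal B)\le Ce(t_2)+C\delta(1+|\phi_1-\phi_0|).$$

Summing with the weight $\rho$ bounds the right side of (3.9) by $C\delta+C\epsilon\int_0^te$. Take the supremum over $\phi_0$ and add the mirror estimate. This gives

$$e(t)\le C\delta+C\epsilon\int_0^te\,dt'.$$

By Gronwall's inequality, $e\le C\delta$ on $[0,T_0/\epsilon]$. Returning from $x$ to $z$ changes the fields by $O(\epsilon)$. It also changes the profiles by $O(\epsilon)$ in $L^1$, because they have bounded variation. This proves (3.1). ∎

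## 4. Carrier shocks from gap soliton data

Assume $N_2>0$. NLCME is the system

$$(\partial_T\pm\partial_Z)A_\pm=iN_2A_\mp+i\Gamma\big(|A_\pm|^2+2|A_\mp|^2\big)A_\pm.$$

Its gap solitons [1, 5] have a speed $|v_s|<1$ and a detuning $0<\delta_s<\pi$. With $\gamma=(1-v_s^2)^{-1/2}$, put

$$\theta=\gamma N_2\sin\delta_s\,(Z-v_sT),\qquad \sigma=\gamma N_2\cos\delta_s\,(v_sZ-T).$$

We need one consequence of the explicit formulas [21, Appendix A]. For large $\theta$,

$$A_\pm=e^{-\theta+i\sigma}\,\Psi_\pm(e^{-2\theta}),\qquad \Psi_\pm\text{ analytic near }0,\qquad \Psi_+(0)\ne0. \tag{4.1}$$

Let $W(t)=\int\big(\frac12n^2E^2+\frac34\epsilon\chi E^4+\frac12B^2\big)dz$ be the electromagnetic energy.

**Theorem 4.1.** *Let $N$ be a trigonometric polynomial with $N_2>0$ and $N_{6j}=0$ for all $j\in\mathbb Z$. Let $A_\pm$ be any gap soliton. Suppose the data decay exponentially as $|Z|\to\infty$ and, for all sufficiently large $Z$,*

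$$u_0=A_+(Z,0)e^{i\phi}+\mathrm{c.c.},\qquad v_0=A_-(Z,0)e^{-i\phi}+\mathrm{c.c.}$$

*Then there is $T_*<\infty$ such that:*

*(a) $\mathcal P(T_*)<\mathcal P(0)$, and by time $T_*$ the profile $u$ has shocks on each ray in an interval of forward rays.*

*(b) The Maxwell solutions of Theorem 3.1, with $T_0=T_*$ and $M$ fixed, satisfy*

$$\lim_{\epsilon\to0}\frac{W(T_*/\epsilon)}{W(0)}=\frac{\mathcal P(T_*)}{\mathcal P(0)}<1.$$

The soliton is slower than light, so a wedge $X=Z-T-X_0\ge0$ with $X_0$ large contains only its tail. This supplies a small parameter, $\mu=e^{-\gamma N_2X_0\sin\delta_s}$. In the wedge,

$$e^{-\theta+i\sigma}=\mu\,e^{i\sigma_0}e^{-\alpha X-\beta T},\qquad \operatorname{Re}\alpha>0,\quad \operatorname{Re}\beta>0,$$

where $\sigma_0$ is real and $\alpha,\beta$ do not depend on $X_0$. We show that the tail leaves behind a third harmonic of size $\mu^3$, which breaks after a time of order $\mu^{-6}$. Constants in this section are independent of $\mu$.

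### 4.1. Third harmonic generation

**Lemma 4.2.** *At $T_1=1/\mu$ we have $(u,v)=\mu^3(U_0,0)+O(\mu^4)$ in $H^3(\mathbb T\times\{X>0\})$, where*

$$U_0=b\,e^{-3\alpha X}e^{3i\phi}+\mathrm{c.c.},\qquad b=\frac{i\Gamma e^{3i\sigma_0}\Psi_+(0)^3}{3\beta}\neq0.$$

*Proof.* By Proposition 2.1 we may change the data in $X<0$ so that their $H^4(\mathbb T\times\mathbb R)$ norm is $O(\mu)$.

The principal part of (1.3) is diagonal. The coupling is skew in every Sobolev space, by (2.5) and the identity $\partial_\phi S_\pm=-S_\pm\partial_\phi$. The standard energy method therefore gives a classical solution with $\frac d{dT}\|(u,v)\|_{H^4}\le C\|(u,v)\|_{H^4}^3$. Its norm remains $O(\mu)$ up to $T_1$, and by uniqueness it is the entropy solution.

Define $\Theta_\pm$ by $(\partial_T\pm\partial_Z)\Theta_\pm=i\Gamma A_\pm^3$ with zero data. Set

$$u^a=A_+e^{i\phi}+\Theta_+e^{3i\phi}+\mathrm{c.c.},\qquad v^a=A_-e^{-i\phi}+\Theta_-e^{-3i\phi}+\mathrm{c.c.}$$

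By (4.1), $A_\pm=O(\mu)$ and $\Theta_\pm=O(\mu^3)$ in $H^4(X>0)$, uniformly in $T$. Since $A_\pm$ solve NLCME and $N_6=0$, the residual of $(u^a,v^a)$ in (1.3) consists of cubic terms containing a factor $\Theta_\pm$ or its conjugate. It is $O(\mu^5)$ in $H^3$.

The rays of $u$ are parallel to the boundary $X=0$, and those of $v$ leave the wedge. So the boundary terms in the energy estimate have the favorable sign. The $H^3$ norm $R$ of $(u-u^a,v-v^a)$ on $X>0$ then satisfies $R'\le C\mu^2R+C\mu^5$. Hence $R(T_1)\le C\mu^4$.

At $T_1$, the terms $A_\pm$ and $\Theta_-$ are exponentially small in $1/\mu$. Finally, integrating along the forward ray,

$$\Theta_+=i\Gamma\int_0^{T_1}A_+^3\,dT=\mu^3be^{-3\alpha X}+O(\mu^5).\qquad∎$$

### 4.2. Stability uniform in the coupling

Divide $u$ and $v$ by $\mu^3$, and put $\tau=\mu^6(T-T_1)$ and $\lambda=\mu^{-6}$. The system becomes

$$u_\tau=G_\phi+\lambda S_+[v],\qquad v_\tau-2\lambda v_X=-\Gamma\big(\tfrac13v^3+\langle u^2\rangle v\big)_\phi+\lambda S_-[u], \tag{4.2}$$

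where $G=\Gamma(\frac13u^3+cu)$ and $c=\langle v^2\rangle$. We need estimates that do not depend on $\lambda$.

Let $\Pi$ be the projection onto the harmonics $e^{ip\phi}$ with $N_{2p}\neq0$. It has finite rank, so $\|\Pi f\|_{C^2}\le C\|f\|_1$. We have $S_\pm=\Pi S_\pm\Pi$. By the hypothesis on $N$, $\Pi$ annihilates functions of period $2\pi/3$. Write $u^\perp=(1-\Pi)u$ and

$$\|(u,v)\|_*^2=\int_0^\infty\big(\|u\|_1^2+\|v\|_1^2\big)\,dX.$$

**Lemma 4.3.** *Let $(u,v)$ and $(u',v')$ be mean-zero entropy solutions of (4.2) whose variations in $\phi$ are at most $\Lambda$ for $X\ge0$ and $0\le\tau\le\tau_1$. Along forward rays in this region,*

$$\|u^\perp-u'^\perp\|_1(\tau)\le\|u^\perp-u'^\perp\|_1(0)+C\int_0^\tau\big(\|u-u'\|_1+\|v-v'\|_1\big), \tag{4.3}$$

$$\mathrm{TV}u^\perp(\tau)\le\mathrm{TV}u^\perp(0)+C\int_0^\tau\big(\|\Pi u\|_1+\|\Pi(u^3)\|_1\big). \tag{4.4}$$

*The same bounds hold for $v$ along backward rays, and*

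$$\|(u-u',v-v')(\tau)\|_*\le Ce^{C\tau}\,\|(u-u',v-v')(0)\|_*. \tag{4.5}$$

*The constants depend on $\Lambda$, but not on $\lambda$.*

*Proof.* Applying $1-\Pi$ removes the coupling and leaves $u^\perp_\tau=G_\phi-\Pi G_\phi$. Put $d=u^\perp-u'^\perp$ and $k=\Gamma\big(\frac13(u^2+uu'+u'^2)+c\big)$. For smooth solutions,

$$d_\tau-(kd)_\phi=\big[k\,\Pi(u-u')+\Gamma(c-c')u'\big]_\phi-\Pi(G-G')_\phi,$$

$$(u^\perp_\phi)_\tau-\Gamma\big((u^2+c)u^\perp_\phi\big)_\phi=\Gamma\big[(u^2+c)\,\Pi u_\phi\big]_\phi-\Pi G_{\phi\phi}.$$

The $L^1$ norms of the right sides are bounded by constant multiples of the integrands in (4.3) and (4.4). Both inequalities follow.

For entropy solutions, fix a ray and regard $c$, $c'$ and the sources as given. Divide $[0,\tau]$ into short intervals. On each one, restart the scalar equations from $u,u'$ with a small viscosity in $\phi$. If the intervals are short enough, depending on $\lambda$, the viscous solutions have variation at most $2\Lambda$. Viscosity commutes with $\Pi$ and has the favorable sign in both estimates. Let it tend to zero, use lower semicontinuity of the variation, and add over the intervals.

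The pair $\big(\Pi(u-u'),\Pi(v-v')\big)$ solves a linear transport system with skew coupling and no inflow at $X=0$. Its evolution is a contraction in $L^2(\mathbb T\times\{X>0\})$ for every $\lambda$. Its forcing has norm at most $C\|(u-u',v-v')\|_*$. Combine Duhamel's formula for this part with Minkowski's inequality applied to (4.3) and its analogue for $v$. The left side $Y$ of (4.5) then satisfies

$$Y(\tau)\le CY(0)+C\int_0^\tau Y.$$

By (2.6), $Y$ is locally bounded if $Y(0)<\infty$. Gronwall's inequality gives (4.5). ∎

### 4.3. Proof of Theorem 4.1

For each $X$, let $U$ be the entropy solution of $U_\tau=\frac\Gamma3(U^3)_\phi$ with data $U_0$. It has period $2\pi/3$. Hence $\Pi U=\Pi(U^3)=0$, and $(U,0)$ solves (4.2) for every $\lambda$.

A periodic entropy solution of a one-dimensional scalar conservation law converges in $L^1$ to its mean if the flux is affine on no interval [2, 16]. The functions $U(\cdot,X,\cdot)$ are rescaled translates of a single such solution, and $|b|$ does not depend on $\mu$. So there is $\tau_*$, independent of $\mu$, with

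$$\langle U^2\rangle(X,\tau_*)\le\tfrac12\langle U_0^2\rangle(X)\qquad\text{for }0\le X\le1. \tag{4.6}$$

*Closeness to $U$.* We have $\mathrm{TV}U\le24|b|$. Put $\Lambda_0=24|b|+1$. Suppose that $\mathrm{TV}u,\mathrm{TV}v\le2\Lambda_0$ in the wedge up to some time $\tau_1\le\tau_*$. Let

$$\Delta(X,\tau)=\|u-U\|_1+\|v\|_1.$$

Lemma 4.2 and (4.5) give $\|\Delta\|_{L^2(X>0)}\le C\mu$. Applying (4.5) to each of the two solutions and its translates in $X$ gives $\|\Delta_X\|_{L^2}\le C$. Therefore

$$\sup_{X\ge0}\Delta^2\le2\|\Delta\|_{L^2}\|\Delta_X\|_{L^2}\le C\mu. \tag{4.7}$$

It follows that $\Pi u$, $\Pi v$, $\Pi(u^3)$ and $\Pi(v^3)$ are $O(\mu^{1/2})$. By (4.4),

$$\mathrm{TV}u,\ \mathrm{TV}v\le24|b|+C\mu^{1/2}\le\Lambda_0$$

for small $\mu$. The bound $\Lambda_0$ also holds at $\tau=0$. Whenever it holds, the scalar estimates of Section 2.2 give the bound $2\Lambda_0$ for a further time that depends only on $\lambda$ and $\Lambda_0$. By continuation, (4.7) holds up to $\tau_*$.

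*Dissipation.* The equation for $\Pi u$ gives

$$2\lambda\int_0^{\tau_*}\langle uS_+[v]\rangle\,d\tau=\big[\langle(\Pi u)^2\rangle\big]_0^{\tau_*}-2\int_0^{\tau_*}\langle\Pi u\;\Pi G_\phi\rangle\,d\tau=O(\mu).$$

By (4.6) and (4.7), the rescaled dissipation on each ray $0\le X\le1$ is at least $\frac12\langle U_0^2\rangle-C\mu^{1/2}$. Fix $\mu$ so small that this is positive on all these rays, and put $T_*=T_1+\tau_*\mu^{-6}$. Then $\mathcal P(T_*)<\mathcal P(0)$ by (2.7).

On each of these rays $u$ has bounded variation in $(\phi,T)$. By the chain rule for $BV$ functions [6], its entropy dissipation is carried by its jump set. That set therefore has positive length. This proves (a).

*Maxwell's equations.* In the variables of Section 2.1,

$$W=\int n^3\mathcal E\,dx,\qquad (n^3\mathcal E)_t-(n^3EB)_x=-n^3\nu,\qquad |EB|\le\mathcal E.$$

So the energy in $|x|\ge R/\epsilon+t$ is at most the initial energy in $|x|\ge R/\epsilon$. Multiplied by $\epsilon$, this tends to zero as $R\to\infty$, uniformly in $\epsilon$.

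In the remaining region, use $\mathcal E=w^2+y^2+O(\epsilon)$ and apply (3.1) on each period. This gives a Riemann sum for $\mathcal P$. Hence $\epsilon W(T/\epsilon)\to\mathcal P(T)$ for $0\le T\le T_*$, which proves (b). ∎

## 5. Summary and discussion

Theorem 3.1 answers Question 1. The entropy solution of xNLCME describes the bounded entropy solutions of Maxwell's equations on any finite interval of slow time, however many shocks form.

It also shows that NLCME has an error of order one. For first harmonic data, the third harmonic of $u$ has initial derivative $i\Gamma A_+^3$ along forward rays. By (3.1), the Maxwell field carries this harmonic too.

Theorem 4.1 answers Question 2 for the sinusoidal grating, among others. It uses only the tail of the soliton, so no modification of the core can prevent the shocks. The energy they remove does not vanish, relative to the total, as $\epsilon\to0$.

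**Open problems and conjectures:** We do not know whether the exponent $1/2$ in (3.1) is optimal. The shocks found in Section 4 lie in the emitted radiation and form late. The proof does not locate the first shock, which the simulations of [21] place in the main pulse.

Shock formation for gratings outside our class, and for arbitrary data with finitely many modes, remains open. So does the existence of exact localized states of xNLCME. Finally, like [21], we use a diffusive entropy condition. Because the flux is not convex, a regularization by chromatic dispersion could select different solutions.

## Appendix A. Solving the nonlinear Maxwell equations

We prove Theorem 3.1(a). The rescaled data have variation $O(1/\epsilon)$ in a domain of dependence. Glimm's method still applies because the interaction coefficients are $O(\epsilon^2)$.

We work with states satisfying $|w|,|y|\le L$, where $L$ is chosen in Section A.3. Constants may depend on $L$ unless stated otherwise, and $\epsilon$ is small depending on $L$.

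### A.1. The Riemann problem and the entropy condition

Set $g=0$. An admissible wave follows the convex or concave envelope $E_{\rm env}$ of $E(D)$ between its end states, and $|\Delta B|=\int(E_{\rm env}')^{1/2}dD$; see [22] and [21, Appendix B].

For the cubic law this is explicit. Let $r=a$ ahead of the wave and $r=b$ behind it. The chord from $a$ is tangent to the curve at the point $a^*$ where $E=-E(a)/2$. Let $\hat b$ be the point of the interval between $a$ and $a^*$ that is nearest to $b$. The wave is a shock from $a$ to $\hat b$, followed by a rarefaction from $\hat b$ to $b$. Either part may be absent.

Define the *size* of the wave as $\sigma=r_{\rm right}-r_{\rm left}$, and its *defect* as

$$d(a,b)=\Big(\int_a^{\hat b}m\,dr\int_a^{\hat b}\frac{dr}m\Big)^{1/2}-|\hat b-a|.$$

Put $j=d\operatorname{sgn}\sigma$. Then $\Delta B=\mp(\sigma+j)$ for a forward $(+)$ or backward $(-)$ wave. Thus $w$ is monotone across a forward wave and changes by $-j/2$ across a backward wave.

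The product of the means of $m$ and $1/m$ over an interval equals one plus half the double mean of $(m(r)-m(r'))^2/(m(r)m(r'))$. Hence $d=\epsilon^2|\hat b-a|^3k(a,\hat b)$ with $k$ bounded in $C^1$. Since $\hat b$ is Lipschitz in $(a,b)$,

$$0\le d\le C\epsilon^2|\sigma|,\qquad |\nabla d|\le C\epsilon^2|\sigma|\quad\text{a.e.} \tag{A.1}$$

If $b$ lies between $a$ and $c$, then

$$d(a,c)\ge d(a,b)+d(b,c). \tag{A.2}$$

Indeed, the envelope over the whole interval is obtained from the two partial envelopes by replacing arcs with chords. By Jensen's inequality, this increases $\int(E_{\rm env}')^{1/2}dD$.

The Riemann problem amounts to

$$\sigma_-+\sigma_+=\Delta r,\qquad \sigma_-+j_--\sigma_+-j_+=\Delta B. \tag{A.3}$$

If $\sigma_\mp$ are changed by $\pm\zeta$, the left side of the second equation changes at rate $2+O(\epsilon^2)$. So (A.3) has a unique solution.

We check that the shocks satisfy (2.2). By symmetry, assume the speed is $s>0$ and $D_l<D_r$. Then $\ell(D)=E(D)-E_l-s^2(D-D_l)$ is positive on $(D_l,D_r)$. With $\mathbf U=(D,B)$ and $\mathbf f=(-B,-E)$, consider the viscous profile equation

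$$\mathbf U'=\mathbf f(\mathbf U)-\mathbf f(\mathbf U_l)-s(\mathbf U-\mathbf U_l).$$

It gives $D''=\ell-2sD'$ and $B'=sD'-\ell$. The region $0\le sD'\le\ell$ is forward invariant: $D''=\ell$ on its lower edge, and $(sD'-\ell)'=-\ell E'(D)/s$ on its upper edge.

An orbit starting with $D'=0$ and $D\in(D_l,D_r)$ therefore tends monotonically to $\mathbf U_r$, inside the rectangle spanned by the end states. Along it, $q-s\eta-\nabla\eta\cdot\mathbf U'$ has derivative $-\nabla^2\eta(\mathbf U',\mathbf U')\le0$. Letting the starting point tend to $\mathbf U_l$ gives $[q]-s[\eta]\le0$.

### A.2. Interaction estimates

For a finite sequence of waves, let

$$V=\sum|\sigma|,\qquad \tilde V=\sum(|\sigma|-5d),\qquad Q=\sum|\sigma\sigma'|.$$

The last sum is over pairs with a forward wave to the left of a backward wave. By (A.1), $V/2\le\tilde V\le V$.

**Lemma A.1.** *Replace adjacent Riemann solutions with sizes $(\alpha_-,\alpha_+)$ and $(\beta_-,\beta_+)$ by the Riemann solution joining their outer states. Write its sizes as $\alpha_\mp+\beta_\mp\pm\zeta$. There is $C_1$ such that $\mathcal F=\tilde V+C_1\epsilon^2Q$ decreases by at least $|\zeta|$, provided $C_1\epsilon^2V\le1$.*

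*Proof.* First exchange the order of $\alpha_+$ and $\beta_-$, keeping their sizes. Each is translated in $r$ by the size of the other. By (A.1), their defects change by at most $C\epsilon^2|\alpha_+\beta_-|$.

Next merge the two waves of each family into one of size $\alpha_\pm+\beta_\pm$. Let $J_\pm$ be the resulting decrease of $\tilde V$. There are two cases.

- If the two sizes have the same sign, (A.2) shows that $J_\pm$ is five times the absolute change in $\sum j$.
- If they have opposite signs, $V$ drops by $2\min(|\alpha_\pm|,|\beta_\pm|)$. By (A.1), $\sum d$ and $\sum j$ change by $O(\epsilon^2)$ times this amount. So $J_\pm$ is again at least five times the absolute change in $\sum j$.

Finally, adjust by $\zeta$ to restore (A.3). Then $5|\zeta|\le J_++J_-+C\epsilon^2|\alpha_+\beta_-|$, and the adjustment raises $\tilde V$ by at most $3|\zeta|$. Altogether,

$$\Delta\tilde V\le-2|\zeta|+C_1\epsilon^2|\alpha_+\beta_-|,\qquad \Delta Q\le-|\alpha_+\beta_-|+V|\zeta|.\qquad∎$$

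### A.3. The Glimm scheme for Maxwell

Use Glimm's scheme with $\Delta x=2\Delta t$; all wave speeds are at most one. After each sampling, add $\Delta t\,g(x_i)(2B,E)$ to the state in the cell centered at $x_i$.

For estimates on an interval of length $1/\epsilon$ up to time $T_0/\epsilon$, we may cut off the data outside an interval of length $C/\epsilon$. The approximate solution is then supported in an interval of length $C/\epsilon$, and initially $\mathcal F\le C/\epsilon$. We argue by induction on the time step, assuming $|w|,|y|\le L$.

*Variation.* Sampling can cut a wave only in its rarefaction part, and sizes and defects are additive under such cuts. So Lemma A.1 applies to the successive interactions.

The source step moves each state by $O(\epsilon\Delta t)$. It changes each jump by at most $C\epsilon\Delta t\,(|\text{jump}|+\Delta x)$. By (A.1) and (A.3), the absolute changes of the wave sizes add up to at most $C\epsilon\Delta t\,(V+1/\epsilon)$. The increase of $\mathcal F$ obeys the same bound.

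Gronwall's inequality gives $V\le2\mathcal F\le C/\epsilon$, so the hypothesis of Lemma A.1 persists for small $\epsilon$. Let $\mathcal Z_k$ be the sum, at step $k$, of all $|\zeta|$ and of all absolute changes of size due to the source. The same estimate gives

$$\sum_k\mathcal Z_k\le C/\epsilon. \tag{A.4}$$

*Amplitude.* Let $V_-(x)$ be the sum of $|\sigma|$ over the backward waves, or parts of them, lying to the right of $x$. Put

$$Y(x)=|w(x)|+C_2\epsilon^2V_-(x),$$

where $C_2$ is the constant in (A.1). As $x$ moves to the right through a backward wave, $Y$ does not increase. Through a forward wave, $w$ is monotone and $V_-$ is constant. So on each Riemann fan, $Y$ is largest at an end state.

At step $k$, the value of $V_-$ at a sampled state increases by at most $\mathcal Z_k$. Let $Y_k$ be the supremum of $Y$ and of its mirror image at that step. By (2.4),

$$Y_{k+1}\le Y_k+C_0\epsilon\Delta t\,(1+Y_k)+C_2\epsilon^2\mathcal Z_k,$$

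where $C_0$ depends only on $N$ once $\epsilon$ is small. By (A.4),

$$Y_k\le\big(1+\|u_0\|_\infty+\|v_0\|_\infty+C\epsilon\big)e^{C_0T_0}.$$

Choose $L=1+(2+\|u_0\|_\infty+\|v_0\|_\infty)e^{C_0T_0}$. Then $Y_k\le L-1$ for small $\epsilon$, which closes the induction. Since $|E|,|B|\le|w|+|y|$, we may take $M_0=2L$.

*Convergence.* The approximations are bounded and of locally bounded variation, uniformly in the mesh. Under these bounds, the consistency theorem for Glimm's scheme with splitting applies [6, 7, 10]. For almost every sampling sequence, a subsequence converges to a weak solution of (2.1) that is Lipschitz in $t$ with values in $L^1_{loc}$. Because the Riemann solutions satisfy the entropy inequalities, the limit satisfies (2.2). This proves Theorem 3.1(a). ∎
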